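# Harmonic diffeomorphisms onto arbitrary ring domains beyond the affine modulus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Omega^*$ be a nondegenerate doubly connected plane domain with affine modulus $M$. We prove that every doubly connected domain of modulus less than $M+c\min\{M^2,1\}$ admits a harmonic diffeomorphism onto $\Omega^*$, where $c>0$ is absolute. No boundary regularity is assumed, and the order of the gain is optimal both as $M\to0$ and as $M\to\infty$. We also prove the Domain Comparison Principle proposed by Iwaniec, Kovalev and Onninen. Their Target Comparison Principle is shown to be false as stated, but true after an arbitrarily small loss of modulus.

## 1. Introduction

A *ring* is a doubly connected domain in $\mathbb C$. It is *nondegenerate* if it is conformally equivalent to an annulus $\{1<|z|<e^\tau\}$ with $\tau<\infty$. In that case $\operatorname{Mod}\Omega=\tau$; otherwise $\operatorname{Mod}\Omega=\infty$. The *affine modulus* $\operatorname{Mod}_{\rm aff}\Omega$ is the supremum of $\operatorname{Mod}\phi(\Omega)$ over invertible real affine maps $\phi$. By Lewy's theorem, planar harmonic homeomorphisms are diffeomorphisms. For a nondegenerate ring $\Omega^*$ put
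$$H(\Omega^*)=\sup\{\operatorname{Mod}\Omega<\infty:\ \text{there is a harmonic diffeomorphism of $\Omega$ onto }\Omega^*\}.$$
This is an affine invariant, and $H\ge\operatorname{Mod}_{\rm aff}\ge\operatorname{Mod}$.

### Previous results

Iwaniec, Kovalev and Onninen [8] proved the following theorem. One case of the proof was supplied by Kovalev and Li [9].

**Theorem A.** *Suppose $\operatorname{Mod}\Omega<\operatorname{Mod}_{\rm aff}\Omega^*$. Then a harmonic diffeomorphism of $\Omega$ onto $\Omega^*$ exists if and only if $\mathbb C\setminus\Omega^*$ is unbounded.*

They asked whether equality of the two moduli, when finite, is also sufficient. They also proved a necessary condition, which gives $H\le(1+o(1))\operatorname{Mod}_{\rm aff}$ for large moduli.

Kovalev and Li [9] proved that if $\Omega^*$ is bounded by Dini-smooth Jordan curves, then a harmonic diffeomorphism exists whenever
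$$\operatorname{Mod}\Omega^*<\operatorname{Mod}\Omega<\operatorname{Mod}\Omega^*+\epsilon(\Omega^*).$$
They also treated targets whose complement lies in a line, and asked whether smoothness can be dropped in general.

The sharp results known to me concern special targets. The solution of the Nitsche conjecture [7] gives $H(\{1<|w|<R\})=\operatorname{arcosh}R$; see [5] for recent extensions, again for round annuli. Symmetric maps between Teichmüller rings are treated in [3].

### New results

**Theorem 1.** *There is an absolute constant $c>0$ with the following property. Let $\Omega^*$ be any nondegenerate ring and let $M=\operatorname{Mod}_{\rm aff}\Omega^*$. Then every ring $\Omega$ with*
$$\operatorname{Mod}\Omega<M+c\min\{M^2,1\}$$
*admits a harmonic diffeomorphism onto $\Omega^*$. If $\operatorname{Mod}\Omega\ge\operatorname{Mod}\Omega^*$, this map can be chosen quasiconformal.*

This answers both questions above. Compared with [9], the smoothness hypothesis is removed, the conformal modulus is replaced by the affine modulus, and the gain depends only on that number. The constant $c$ comes from a compactness argument and is not computed. The order of the gain is optimal:

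**Theorem 2.** *(a) Every nondegenerate ring satisfies $H(\Omega^*)\le\operatorname{Mod}_{\rm aff}\Omega^*+9$.*

*(b) There are a constant $C$ and rings $\Omega_\varepsilon$ with $M_\varepsilon=\operatorname{Mod}_{\rm aff}\Omega_\varepsilon\to0$ and $H(\Omega_\varepsilon)\le M_\varepsilon+CM_\varepsilon^2$.*

Call a map or inclusion between rings *essential* if it induces an isomorphism of fundamental groups. Suppose there is a harmonic diffeomorphism of $\Omega$ onto $\Omega^*$. The following statements were posed as open problems in [8].

* **Domain Comparison Principle.** If $\Omega$ is nondegenerate, every essential subring of $\Omega$ admits a harmonic diffeomorphism onto $\Omega^*$.
* **Target Comparison Principle.** $\Omega$ admits a harmonic diffeomorphism onto every nondegenerate ring that contains $\Omega^*$ essentially.

**Theorem 3.** *Suppose there is an essential harmonic local diffeomorphism of a ring $\Omega_0$ into a nondegenerate ring $\Omega^*$. Then every ring $\Omega$ with $\operatorname{Mod}\Omega<\operatorname{Mod}\Omega_0$ admits a harmonic diffeomorphism onto $\Omega^*$. If $\operatorname{Mod}\Omega\ge\operatorname{Mod}\Omega^*$, this map can be chosen quasiconformal.*

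The given map need not be injective or onto. Theorem 3 proves the Domain Comparison Principle, since degenerate targets are covered by Theorem A. It also shows that $H$ is monotone under essential inclusion and that every modulus below $H(\Omega^*)$ occurs. So the Target Comparison Principle can fail only at the critical modulus. It does fail there.

**Theorem 4.** *Let $s>1$, $k=1/s$ and $\tau_s=\frac\pi2\,\mathbf K(\sqrt{1-k^2})/\mathbf K(k)$, where $\mathbf K$ is the complete elliptic integral of the first kind.*

*(a) If $D$ is a simply connected domain with $(-s,s)\subset D\subset\{|\operatorname{Re}w|<s\}$, then $H(D\setminus[-1,1])=\tau_s$.*

*(b) The Target Comparison Principle fails for rings $\Omega$ of modulus $\tau_s$.*

The construction of harmonic maps from a quasilinear Beltrami equation follows an idea of Hengartner and Schober [6]. Lemma 7 adapts the Cauchy transform technique of Ahlfors and Bers, and Section 5 uses the shear idea of Clunie and Sheil-Small [4].

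## 2. Preliminaries

Let $S_m=\{x+iy:0<x<m\}$. The cylinder $S_m/iP\mathbb Z$ has modulus $2\pi m/P$. We write $Z_\tau=S_\tau/2\pi i\mathbb Z$ and identify functions on cylinders with periodic functions on strips. By conformal invariance, source rings may be replaced by cylinders.

A local diffeomorphism of a cylinder into a ring is *positive* if its Jacobian is positive and the images of the upward oriented circles $x=\text{const}$ have winding number $1$ about the bounded complementary component. Every essential local diffeomorphism becomes positive after precomposition with a symmetry of the cylinder. For a positive diffeomorphism, the left end of the cylinder corresponds to the bounded complementary component.

A harmonic map $h$ with positive Jacobian has a holomorphic *dilatation* $a=\overline{h_{\bar\zeta}}/h_\zeta$, with $|a|<1$.

We use the following standard form of the measurable Riemann mapping theorem [1, 2]. Let $\mu$ be measurable and $iP$-periodic on $S_m$, with $|\mu|\le k<1$, and put $K=(1+k)/(1-k)$.

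* There are a unique $m'$ and a unique quasiconformal homeomorphism $g^\mu:\overline{S_m}\to\overline{S_{m'}}$ with Beltrami coefficient $\mu$ such that $g^\mu(0)=0$ and $g^\mu(z+iP)=g^\mu(z)+iP$.
* We have $m/K\le m'\le Km$, and $g^\mu$ extends by reflections to a $K$-quasiconformal map of $\mathbb C$.
* For fixed $m,P,k$, the functions $g^\mu-\mathrm{id}$ form a relatively compact set in the uniform norm. If $\mu_n\to\mu$ almost everywhere, then $g^{\mu_n}\to g^\mu$ uniformly.

**Lemma 5.** *With $Q=(0,m)\times(0,P)$,*
$$m'\ge m+\frac1P\int_Q\Big(2\operatorname{Re}\mu-\frac{2|\mu|^2}{1-|\mu|}\Big)\,dA .$$

*Proof.* For $g=g^\mu$ we have $|g_y|^2=\Lambda J_g$, where $\Lambda=|1-\mu|^2/(1-|\mu|^2)$. Put $I=\int_Q(1-\Lambda)$. Since $\int_0^P|g_y|\,dy\ge P$ for almost every $x$, the Cauchy–Schwarz inequality gives
$$(mP)^2\le\int_Q\Lambda\int_QJ_g=(mP-I)\,m'P .$$
Hence $m'\ge m+I/P$. Finally,
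$$1-\Lambda=2\operatorname{Re}\mu-\frac{2|\mu|^2(1-\operatorname{Re}\mu)}{1-|\mu|^2}\ge2\operatorname{Re}\mu-\frac{2|\mu|^2}{1-|\mu|}.\qquad\square$$

For a locally univalent holomorphic function $F$, put $\nu_F=-F'/\overline{F'}$.

**Lemma 6.** *Let $F$ map a cylinder $Z$ conformally onto $\Omega^*$. Let $a$ be holomorphic on a cylinder $Z'$, with $\sup|a|<1$. Suppose $g:Z\to Z'$ is a quasiconformal homeomorphism with Beltrami coefficient $\overline{\nu_F\cdot(a\circ g)}$. Then $h=F\circ g^{-1}$ is a quasiconformal harmonic diffeomorphism with dilatation $a$.*

*Proof.* The inverse $G=g^{-1}$ satisfies $G_{\bar\zeta}=-(\mu_g\circ G)\overline{G_\zeta}$ almost everywhere. The chain rule gives $\overline{h_{\bar\zeta}}=ah_\zeta$. Applying $\partial_{\bar\zeta}$ in the sense of distributions yields $\overline{\Delta h}=a\Delta h$. Thus $(1-|a|^2)\Delta h=0$, and Weyl's lemma applies. $\square$

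## 3. Proof of Theorem 3

Put $\sigma=\operatorname{Mod}\Omega$ and $m=\operatorname{Mod}\Omega^*$. The case $\sigma<m$ follows from Theorem A, and for $\sigma=m$ there is a conformal map. Assume $\sigma>m$.

By hypothesis there is a positive harmonic map $h_0$ into $\Omega^*$, defined on a cylinder containing $\overline{Z_\sigma}$. Its dilatation $a$ satisfies $k:=\max_{\overline{Z_\sigma}}|a|<1$. Let $F:Z_m\to\Omega^*$ be a positive conformal map. Choose a continuous path $z:[0,\sigma]\to S_m$ with $F(z(\xi))=h_0(\xi)$. For a closed convex set $E$, let $\Pi_E$ denote the nearest point projection onto $E$.

**Step 1: a fixed point.** Let $X$ be the affine Banach space of continuous maps $g:\overline{S_m}\to\mathbb C$ such that $g-\mathrm{id}$ is $2\pi i$-periodic. Given $(g,t,\xi)\in X\times[0,1]\times[0,\sigma]$, set
$$\mu=t\,\overline{\nu_F\cdot(a\circ\Pi_{\overline{S_\sigma}}\circ g)},$$
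and let $\tau$ be the width of the image strip of $g^\mu$. Define
$$T(g,t,\xi)=\Big(g^\mu-i\operatorname{Im}g^\mu(z(\xi)),\ \ \Pi_{[0,1]}(t+\sigma-\tau),\ \ \Pi_{[0,\sigma]}\big(\operatorname{Re}g^\mu(z(\xi))\big)\Big).$$
Since $|\mu|\le k$, the map $T$ is continuous and has relatively compact range. By Schauder's theorem it has a fixed point $(g,t,\xi)$.

If $\tau>\sigma$, the second coordinate forces $t=0$. Then $\mu=0$ and $\tau=m<\sigma$, a contradiction. So $\tau\le\sigma$, and $\Pi_{\overline{S_\sigma}}\circ g=g$. By Lemma 6,
$$h=F\circ g^{-1}:Z_\tau\to\Omega^*$$
is a positive quasiconformal harmonic diffeomorphism with dilatation $ta$. The first and third coordinates give $g(z(\xi))=\xi$. Therefore
$$\xi\in Z_\tau,\qquad h(\xi)=h_0(\xi).\tag{1}$$

**Step 2: $\tau=\sigma$.** Suppose $\tau<\sigma$. The second coordinate now forces $t=1$. Hence $q=h-h_0$ satisfies $\overline{q_{\bar\zeta}}=aq_\zeta$ and is quasiregular.

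The set $E=h_0(\overline{Z_\tau})$ is compact in $\Omega^*$. Choose $0<\alpha<\beta<\tau$ with $h^{-1}(E)\subset\{\alpha<x<\beta\}$. Let $\Gamma_\alpha,\Gamma_\beta$ be the images under $h$ of the circles $x=\alpha$ and $x=\beta$. These are positively oriented Jordan curves, and $E$ lies inside $\Gamma_\beta$ and outside $\Gamma_\alpha$. In particular, $q\neq0$ on both circles.

The loop $h_0(\beta+iy)$ can be contracted to a point inside $\Gamma_\beta$. So $q(\beta+iy)$ has winding number $1$ about $0$.

The loop $h(\alpha+iy)$ can be contracted, within the closed Jordan domain it bounds, to a point $p$ of the bounded complementary component of $\Omega^*$. This contraction avoids $E$. So $q(\alpha+iy)$ has the same winding number as $p-h_0(\alpha+iy)$, which is also $1$.

The zeros of a nonconstant quasiregular map are isolated and have positive index [2]. By the argument principle, $q$ has no zeros in $\{\alpha<x<\beta\}$. But (1) shows that $\xi\in h^{-1}(E)$ is such a zero. Hence $\tau=\sigma$, and $h$ is the required map. $\square$

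## 4. Proof of Theorem 1

The following lemma supplies a dilatation that increases the modulus to first order. It takes the place of boundary smoothness.

**Lemma 7.** *Let $S$ be the strip $S_1$ or the right half-plane, and put $\delta(z)=\min\{1,\operatorname{dist}(z,\partial S)\}$. Let $F$ be holomorphic on $S$, and suppose that for some $c_0>0$*
$$|F'(z)|\ge c_0\,e^{\operatorname{Re}z}\,\delta(z),\qquad z\in S.\tag{2}$$
*Then for some $\eta>0$ there is a holomorphic function $b$ on the $\eta$-neighbourhood of $S$ such that*
$$|b(\zeta)|\le C(1+|\zeta|)^{-6},\qquad\int_Sb\,\nu_F\,dA=1 .$$

*Proof.* Let
$$N(w)=\frac1{\pi w}\Big(\frac{e^{w/5}-1}{w/5}\Big)^5,\qquad V(z)=\int_SN(z-\zeta)\,\nu_F(\zeta)\,dA(\zeta).$$
The function $N(w)-1/(\pi w)$ is entire, and
$$|N(w)|\le \frac{C\max\{1,e^{\operatorname{Re}w}\}}{|w|(1+|w|)^5}.$$
Consequently $V$ is continuous on $\mathbb C$. On $S$ it satisfies $|V(z)|\le Ce^{\operatorname{Re}z}$ and, in the sense of distributions, $V_{\bar z}=\nu_F$.

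If $V(z_0)\ne0$ for some $z_0\notin\overline S$, take $b(\zeta)=N(z_0-\zeta)/V(z_0)$ and $\eta=\frac12\operatorname{dist}(z_0,S)$. It remains to rule out the possibility that $V=0$ outside $\overline S$. Suppose this is the case.

For real $\lambda$ with $0<|\lambda|\le2$ we have
$$\int_{\operatorname{Re}w\le1}|N(w)-2N(w+\lambda)+N(w+2\lambda)|\,dA(w)\le C|\lambda|.\tag{3}$$
Indeed, on $|w|\le4|\lambda|$ each of the three terms has integral $O(|\lambda|)$. Elsewhere the integrand is at most $C\lambda^2|w|^{-3}$, because $|N''(w)|\le C|w|^{-3}$ for $\operatorname{Re}w\le5$.

Let $z\in S$ with $d=\operatorname{dist}(z,\partial S)\le1$. Choose $\lambda=\pm2d$ so that $z+\lambda$ and $z+2\lambda$ lie outside $\overline S$. Then (3) gives $|V(z)|\le Cd$. Thus $|V|\le Ce^{\operatorname{Re}z}\delta$ throughout $S$.

By (2), the function $W=V/F'$ is bounded. Moreover,
$$W_{\bar z}=-1/\overline{F'}\tag{4}$$
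is antiholomorphic, so $W$ is harmonic. By Fatou's theorem, $W$ has nontangential limits almost everywhere on $\partial S$. Wherever this limit is nonzero, $F'=V/W$ has nontangential limit $0$. By Privalov's uniqueness theorem [10], a holomorphic function that is not identically zero has nontangential limit $0$ only on a null set. So the bounded harmonic function $W$ has boundary values $0$ almost everywhere, and $W\equiv0$. This contradicts (4). $\square$

**Proposition 8.** *There is an absolute constant $c>0$ such that every nondegenerate ring satisfies*
$$H(\Omega^*)\ge\operatorname{Mod}\Omega^*+c\min\{(\operatorname{Mod}\Omega^*)^2,1\}.$$

*Proof.* Otherwise there are rings $\Omega_n$ of conformal moduli $M_n$ with $H(\Omega_n)-M_n=o(\min\{M_n^2,1\})$. After passing to a subsequence, we are in one of two cases.

* **Case I:** $M_n$ is bounded. Put $\ell_n=M_n$ and $S=S_1$.
* **Case II:** $M_n\to\infty$. Put $\ell_n=1$ and let $S$ be the right half-plane.

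In both cases
$$e_n:=\frac{H(\Omega_n)-M_n}{\ell_n^2}\to0 .$$
Put $m_n=M_n/\ell_n$ and $P_n=2\pi/\ell_n$. Fix $\rho\in(0,\frac12]$ with $2\rho\le P_n$ for all $n$.

**Step 1: a limit satisfying (2).** Let $F_n:S_{m_n}/iP_n\mathbb Z\to\Omega_n$ be a positive conformal map. In Case I, translate the source vertically so that $|F_n'(\frac12+iy)|$ attains its minimum at $y=0$. In both cases, apply a similarity to $\Omega_n$ so that $F_n(\frac12)=0$ and $F_n'(\frac12)=1$.

Each $F_n$ is injective on every disc of radius at most $\rho$ in its strip. Koebe's distortion theorem gives
$$\Big|\frac{F_n''(z)}{F_n'(z)}\Big|\le\frac{4}{\min\{\rho,\operatorname{dist}(z,\partial S_{m_n})\}}.\tag{5}$$
So a subsequence converges locally uniformly on $S$ to a function $F$ that is injective on such discs.

We claim that $|F'(z)|\ge c_1e^{\operatorname{Re}z}$ whenever $\operatorname{dist}(z,\partial S)\ge\rho$, for some $c_1>0$. In Case I we have $|F'|\ge1$ on the middle line, and the claim follows by integrating (5) horizontally.

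In Case II we have $F(z)=f(e^z)$, where $f$ is univalent in $\{|w|>1\}$ by Hurwitz's theorem. The images of concentric circles under $f$ are positively oriented, because the winding number of the tangent passes to the limit. A univalent function that is regular at $\infty$ reverses this orientation. Hence $f$ has a simple pole at $\infty$, and the claim follows.

Applying the distortion theorem in discs of radius $\rho$ tangent to $\partial S$ now gives (2). Let $b$ and $\eta$ be given by Lemma 7.

**Step 2: the perturbed maps.** Put
$$a_n(\zeta)=\sum_{j\in\mathbb Z}b(\zeta+ijP_n),\qquad t_n=\sqrt{e_n}+\frac1n .$$
The functions $a_n$ are holomorphic and $iP_n$-periodic on the $\eta$-neighbourhood of $S$. Since $P_n\ge2\rho$, they are bounded there by a constant $B$ independent of $n$.

Let $\Sigma=\{0\le\operatorname{Re}\zeta\le1+\eta/2\}$ in Case I and $\Sigma=\overline S$ in Case II. Consider the closed convex set of continuous maps $g:\overline{S_{m_n}}\to\Sigma$ for which $g-\mathrm{id}$ is $iP_n$-periodic. On this set define the operator
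$$g\mapsto g^\mu,\qquad\mu=t_n\,\overline{\nu_{F_n}\cdot(a_n\circ g)}.$$
For large $n$ we have
$$K_n:=\frac{1+Bt_n}{1-Bt_n}\le\min\{2,1+\eta/2\},$$
so the operator maps the set into itself. It is continuous and has relatively compact range.

Schauder's theorem gives a fixed point $g_n:S_{m_n}\to S_{m_n'}$. Its Beltrami coefficient $\mu_n$ satisfies $|\mu_n|\le\frac13$. Lemma 6 shows that $H(\Omega_n)\ge\ell_nm_n'$. Lemma 5 therefore gives
$$2\pi e_n\ge\int_{Q_n}\big(2\operatorname{Re}\mu_n-3|\mu_n|^2\big)\,dA,\qquad Q_n=(0,m_n)\times(0,P_n).$$
Unfolding the sum that defines $a_n$, and using $|a_n|^2\le B|a_n|$, we obtain
$$2\pi e_n\ge2t_n\operatorname{Re}\int_{S_{m_n}}\nu_{F_n}\,(b\circ g_n)\,dA-3Bt_n^2\int_{S_{m_n}}|b\circ g_n|\,dA.\tag{6}$$

**Step 3: passing to the limit.** Extend $g_n$ by reflections to a $K_n$-quasiconformal map of $\mathbb C$. It fixes $0$ and preserves the positive imaginary axis. Since $K_n\to1$, we have $g_n/g_n(1)\to\mathrm{id}$ locally uniformly.

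Also $g_n(1)\to1$. In Case II this follows from $g_n(2\pi i)=2\pi i$. In Case I, evaluation at $i$ shows that $\arg g_n(1)\to0$, while $\operatorname{Re}g_n(1)=m_n'\to1$. Thus $g_n\to\mathrm{id}$ locally uniformly.

The standard growth estimate for normalized $2$-quasiconformal maps of the plane [2] gives $|g_n(z)|\ge c_2|z|^{1/2}$ for $|z|\ge1$. Hence $|b\circ g_n|\le C(1+|z|)^{-3}$ on $S_{m_n}$, uniformly in $n$.

By dominated convergence, the first integral in (6) tends to $\int_Sb\,\nu_F\,dA=1$, and the second stays bounded. So $2\pi e_n\ge(2+o(1))t_n$. This is impossible, because $e_n\le t_n^2$ and $0<t_n\to0$. $\square$

*Proof of Theorem 1.* Apply Proposition 8 to all affine images of $\Omega^*$. Since $H$ is affine invariant, taking the supremum gives $H(\Omega^*)\ge M+c\min\{M^2,1\}$. Now apply Theorem 3. $\square$

## 5. Proof of Theorem 2

**(a)** Let $h$ be a positive harmonic diffeomorphism of $\{|x|<T\}/2\pi i\mathbb Z$ onto $\Omega^*$. We may assume $2T>9$. Replacing $h$ by its affine image $h-\overline{a(0)}\,\bar h$, we arrange that the dilatation $a$ vanishes at $0$.

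In the expansion $a(\zeta)=\sum c_ne^{n\zeta}$ we have $|c_n|\le e^{-|n|T}$. With $r=e^{|x|-T}$, it follows that
$$|a(\zeta)|=|a(\zeta)-a(0)|\le\frac{4r}{1-r}\le5r\le\frac12\qquad\text{for }|x|\le T-\log10 .$$
Apply Lemma 5 to the Beltrami coefficient of $h$ on this subcylinder. The integrand is at least $-2|a|/(1-|a|)\ge-20r$, and the integral of $20r$ in $x$ is at most $4$. So the image of the subcylinder has modulus at least $2T-2\log10-4>2T-9$. Hence $\operatorname{Mod}_{\rm aff}\Omega^*\ge2T-9$.

**(b)** Let $0<\varepsilon<1/10$ and $L=\log(1/\varepsilon)$. Define three sets:

* $R$ is the open rectangle $(-\varepsilon,\varepsilon)\times(-\varepsilon,0)$.
* $A$ is the union of the segments $[-1-i,-1+i]$ and $[-1,-\varepsilon]$ with the closed left, bottom and right sides of $R$.
* $E$ is the polygonal path through $0,\ i\varepsilon,\ 2\varepsilon+i\varepsilon,\ 2\varepsilon$, followed by the ray $[2\varepsilon,\infty)$.

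Put $\Omega_\varepsilon=\mathbb C\setminus(A\cup E)$. It suffices to prove that
$$\frac{\pi^2}{L+C}\le\operatorname{Mod}\Omega_\varepsilon\le M_\varepsilon\le H(\Omega_\varepsilon)\le\frac{\pi^2(L+2)}{L^2}.\tag{7}$$

*The first inequality.* We construct a Lipschitz function equal to $0$ on $A$ and to $1$ on $E$. On $3\varepsilon\le|w|\le\frac12$ take $1-|\arg w|/\pi$, whose Dirichlet integral is at most $2L/\pi$.

In $|w|\le3\varepsilon$ the prescribed data are independent of $\varepsilon$ up to scaling. In $|w|\ge\frac12$ they are independent of $\varepsilon$, and we may require the value $1$ for $|w|\ge2$. Fixed Lipschitz extensions to these two regions contribute a bounded Dirichlet integral. So the capacity $2\pi/\operatorname{Mod}\Omega_\varepsilon$ is at most $2L/\pi+C$.

*The last inequality.* Let $h:Z_\tau\to\Omega_\varepsilon$ be a positive harmonic diffeomorphism. The domain $G=\Omega_\varepsilon\cap\{\operatorname{Re}w>-1\}$ is simply connected. Hence there is a holomorphic function $f$ on $h^{-1}(G)$ with $\operatorname{Im}f=\operatorname{Im}h$.

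The map $\varphi=f\circ h^{-1}$ has positive Jacobian and preserves imaginary parts. So $\operatorname{Re}\varphi$ increases strictly along horizontal segments in $G$. Counting the components of the horizontal sections of $G$, we see that $f$ takes a value $w$ at most once if $|\operatorname{Im}w|>\varepsilon$, and at most three times if $0<|\operatorname{Im}w|<\varepsilon$.

Let $\varrho=|f'/f|$ where $\varepsilon<|f|<1$, and let $\varrho=0$ elsewhere on $Z_\tau$. Then
$$\int_{Z_\tau}\varrho^2\,dA\le2\pi L+2\int_1^\infty4\arcsin\frac1r\,\frac{dr}r\le2\pi(L+2).\tag{8}$$

Let $I_-=(-\varepsilon,0)$ and $I_+=(0,\varepsilon)$. Monotonicity in $R$ and continuity give $\sup_{I_-}\varphi\le\inf_{I_+}\varphi$. Choose the real additive constant in $f$ so that $\varphi\le0$ on $I_-$ and $\varphi\ge0$ on $I_+$.

The image of each circle $x=\text{const}$ contains an arc through $R$ joining $I_-$ to $I_+$. Otherwise it could be deformed in $\Omega_\varepsilon$ off the segment $[0,-i\varepsilon]$, which joins $E$ to $A$. At some point of this arc $\operatorname{Re}\varphi=0$, and at that point $|\varphi|\le\varepsilon$.

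Follow the curve from this point in both directions. It must leave $G$, and it can do so only at points where $|\operatorname{Im}w|>1$. So the circle contains two disjoint open arcs along which $|f|$ passes from $\varepsilon$ to $1$. Its $\varrho$-length is therefore at least $2L$.

The Cauchy–Schwarz inequality and (8) give $\tau(2L)^2/(2\pi)\le2\pi(L+2)$. This proves (7). $\square$

## 6. Proof of Theorem 4

For $\tau>0$ define $\kappa=\kappa(\tau)\in(0,1)$ by $\tau=\frac\pi2\mathbf K(\sqrt{1-\kappa^2})/\mathbf K(\kappa)$. The function $\kappa(\tau)$ is continuous and strictly decreasing, and $\kappa(\tau_s)=1/s$.

The Jacobi function $t=\operatorname{sn}(2i\mathbf K(\kappa)\zeta/\pi;\kappa)$ maps the rectangle $R_\tau=(0,\tau)\times(-\frac\pi2,\frac\pi2)$ conformally onto the upper half-plane. The left side corresponds to $(-1,1)$, and the right side to $|t|>1/\kappa$. The harmonic measures of these two sides are $\omega_0=\operatorname{Im}\Phi_0$ and $\omega_1=\operatorname{Im}\Phi_1$, where
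$$\Phi_0'(t)=-\frac{2}{\pi(1-t^2)},\qquad\Phi_1'(t)=\frac{2\kappa}{\pi(1-\kappa^2t^2)}.\tag{9}$$

**Step 1: the upper bound.** Let $h=u+iv:Z_\tau\to D\setminus[-1,1]$ be a positive harmonic diffeomorphism, and let $0<\varepsilon<\tau$. The image of the circle $x=\varepsilon$ surrounds both $[-1,1]$ and $h(\{x<\varepsilon\})$. So the oscillation $2\beta$ of $u$ on this circle is at least $2$. For the same reason, $u_x\ge0$ at a point where $u$ attains its maximum on the circle, and $u_x\le0$ at a point where it attains its minimum.

Put $u_\varepsilon(x,y)=u(x+\varepsilon,y+\theta_\varepsilon)$. Choose $\theta_\varepsilon$ so that these two points become $(0,y_0)$ and $(0,\pi-y_0)$ respectively, with $|y_0|<\pi/2$. On $R_{\tau-\varepsilon}$ consider
$$p=\beta\omega_0+s\omega_1-\tfrac12\big(u_\varepsilon(x,y)-u_\varepsilon(x,\pi-y)\big).$$
By the maximum principle $p\ge0$. Also $p(0,y_0)=0$.

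Transfer $p$ to the $t$-plane, with $\kappa=\kappa(\tau-\varepsilon)$. Let $t_0\in(-1,1)$ correspond to $(0,y_0)$. The Herglotz representation shows that $p(t_0+ir)/r$ is nonincreasing in $r>0$. Writing $\partial_n$ for the inner normal derivative, and using (9) and the signs of $u_x$, we get
$$0\le p(t_0+i)\le\partial_np(t_0)\le\frac2\pi\Big(\frac{s\kappa}{1-\kappa^2t_0^2}-\frac{\beta}{1-t_0^2}\Big)\le\frac2\pi\,\frac{s\kappa-\beta}{1-\kappa^2t_0^2}.\tag{10}$$
Thus $1\le\beta\le s\,\kappa(\tau-\varepsilon)$. Letting $\varepsilon\to0$ gives $\tau\le\tau_s$.

**Step 2: the case of equality.** We claim that
$$\text{if }\tau=\tau_s,\text{ then }D\cap\{\operatorname{Re}w>\gamma\}\text{ is connected for }1<\gamma<s.\tag{11}$$
In this case (10) shows that $\beta\to1$ and $p(t_0+i)\to0$ as $\varepsilon\to0$. By Harnack's inequality, $p\to0$ locally uniformly. Pass to a sequence along which $\theta_\varepsilon$ converges, and rotate the cylinder. We obtain
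$$\tfrac12\big(u(x,y)-u(x,\pi-y)\big)=\omega_0+s\omega_1\quad\text{on }R_\tau .$$

Since $|u|<s$, it follows that $u$ tends to $s$ on the arc $J=\{\tau+iy:|y|<\pi/2\}$, and to $-s$ on the opposite open arc. On the circle $x=0$ we have $\limsup u\le1$.

One component of $\{u>\gamma\}$ contains a one-sided neighbourhood of $J$. On the boundary of any other component we would have $\limsup u\le\gamma$, except possibly at the two endpoints of $J$. The maximum principle for bounded harmonic functions excludes such a component. This proves (11).

**Step 3: an extremal map.** Take $\tau=\tau_s$ and $\kappa=k=1/s$. On $R_\tau$ put $u_1=\omega_0+s\omega_1=\operatorname{Im}\Phi$ and $v_1=\operatorname{Im}\Psi$, where
$$\Phi'(t)=-\frac{2(1-k^2)\,t^2}{\pi(1-t^2)(1-k^2t^2)},\qquad\Psi(t)=-\frac1k\log\Big(\sqrt{1-k^2t^2}+k\sqrt{1-t^2}\Big).$$
Here $\Phi(0)=i$ and all branches are principal. Then
$$|u_1|<s,\qquad|v_1|\le\frac{\pi s}2,\qquad\Psi'(t)=\frac{t}{\sqrt{1-t^2}\sqrt{1-k^2t^2}}.$$

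The horizontal sides of $R_\tau$ correspond to $1<|t|<1/k$. On them $u_1=0$, and $v_1$ has zero normal derivative because $\Psi'$ is imaginary. So $h_1=u_1+iv_1$ extends harmonically to $Z_\tau$ by the rule $h_1(x,\pi-y)=-\overline{h_1(x,y)}$. It also satisfies $h_1(x,-y)=\overline{h_1(x,y)}$.

We show that $h_1$ is injective. Let $Q$ be the open first quadrant of the $t$-plane, which corresponds to a quarter of the cylinder. There $u_1>0$. Also $v_1>0$, because both square roots lie in the fourth quadrant. We have
$$\Big(\frac{\Psi'}{\Phi'}\Big)^2=\frac{\pi^2}{4(1-k^2)^2}\Big(\big(t^{-1}-kt\big)^2-(1-k)^2\Big).$$
Since $\operatorname{Im}(t^{-1}-kt)<0$, this is never a nonnegative real number. So $\Psi'/\Phi'$ is not real, and the Jacobian of $h_1$ does not vanish in $Q$.

By the Schwarz–Christoffel formula in the variable $t^2$, the function $\Phi$ maps $Q$ conformally onto
$$\{0<\operatorname{Im}w<1\}\cup\{\operatorname{Re}w>0,\ 0<\operatorname{Im}w<s\}.$$
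The horizontal sections of this polygon are connected. Hence each level set of $u_1$ in $Q$ is a single arc, along which $v_1$ is strictly monotone. Thus $h_1$ maps $Q$ injectively into the open first quadrant.

By symmetry, the four quarters of the cylinder are mapped injectively into the four open quadrants. On the positive imaginary $t$-axis, $v_1=0$ and $u_1$ increases strictly from $1$ to $s$. On $(1,1/k)$, $u_1=0$ and $v_1$ increases strictly from $0$. So the four segments separating the quarters are mapped injectively into the four open half-axes.

Therefore $h_1$ is injective and omits $[-1,1]$. The images of the circles $x=\text{const}$ pass through the four quadrants in turn, so they wind once around this segment.

**Step 4: conclusion.** Let $D$ be as in (a), and let $\varepsilon>0$ be small. On $\{\varepsilon\le x\le\tau_s-\varepsilon\}$ the function $u_1$ takes its values in a compact subset of $(-s,s)\subset D$. So for small $\lambda>0$, the map $u_1+i\lambda v_1$ embeds this subcylinder essentially in $D\setminus[-1,1]$. Theorem 3 gives $H(D\setminus[-1,1])\ge\tau_s-2\varepsilon$. Together with Step 1, this proves (a).

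For (b), let
$$D_0=\{|\operatorname{Re}w|<s\}\setminus\{r+2is:0\le r<s\}.$$
The ring $\Omega^*=h_1(Z_{\tau_s})$ is a harmonic diffeomorphic image of $Z_{\tau_s}$. It is contained essentially in the nondegenerate ring $D_0\setminus[-1,1]$. But $D_0\cap\{\operatorname{Re}w>\gamma\}$ is disconnected for $1<\gamma<s$. By (11), there is no harmonic diffeomorphism of $Z_{\tau_s}$ onto $D_0\setminus[-1,1]$. $\square$
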